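\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{Integer sparse recovery and distinct subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recovery of sparse integer signals leads to the following question. How many columns can an
integer matrix with $m$ rows and entries in $[-k,k]$ have, if none of its $m\times m$ minors
vanishes? We give a short counting proof of the upper bounds of Konyagin and Sudakov, which treats
all values of $m$ at once and has smaller constants. The same argument shows that the number of
columns is $O(km)$ when $m$ is at least a fixed positive power of $k$.
\end{abstract}

\section{Introduction}

In compressed sensing one tries to determine a vector ${\bf x}\in\mathbb{R}^d$ with few non-zero
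coordinates from an approximate value of $A{\bf x}$, where the matrix $A$ has only $m<d$ rows
(see, e.g., \cite{FR}). The case in which ${\bf x}$ is known to have integer coordinates led
Fukshansky, Needell and Sudakov~\cite{FNS} to an extremal question. For integers $k\ge1$ and
$m\ge2$, call an $m\times d$ matrix \emph{$k$-admissible} if its entries are integers in $[-k,k]$
and none of its $m\times m$ minors is zero.

\begin{prob}
\label{P1}
For given $k$ and $m$, how many columns can a $k$-admissible matrix with $m$ rows have?
\end{prob}

Such matrices allow recovery in the presence of noise. If ${\bf x}\ne{\bf y}$ are integer vectors
with at most $m/2$ non-zero coordinates each, then $A{\bf x}$ and $A{\bf y}$ are different points
of $\mathbb{Z}^m$. So they cannot be confused as long as each measurement has error below $1/2$.

The first upper bound for Problem~\ref{P1}, obtained in~\cite{FNS}, was $d=O(k^2m)$.
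Konyagin~\cite{K} proved that $d=O(km\log k)$ if $m\ge\log k$ and that $d=O(k^{m/(m-1)}m^2)$
otherwise (logarithms are natural throughout). The main theorem of Konyagin and Sudakov
\cite[Theorem 1.2]{KS} sharpens both estimates. It states that for sufficiently large $k$
\begin{equation}
\label{KS}
d\le
\begin{cases}
100\,k\sqrt{\log k}\;m & \text{if } m\ge\log k,\\
400\,k^{m/(m-1)}m^{3/2} & \text{if } 2\le m<\log k.
\end{cases}
\end{equation}
They also gave a construction showing that the exponent $m/(m-1)$ is optimal for every fixed $m$.
In this note we give a simpler proof of~\eqref{KS}. Both cases follow from one inequality, which
holds for every $k$.

\begin{thm}
\label{th1}
Let $A$ be a $k$-admissible $m\times d$ matrix. Then for every integer $t$ with $2\le t\le m$
$$d<2m\,\big(6k\sqrt t\,\big)^{t/(t-1)}.$$
\end{thm}

\begin{cor}
\label{cor1}
Every $k$-admissible $m\times d$ matrix satisfies $d\le 102\,k^{m/(m-1)}m^{3/2}$. If $k$ is
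sufficiently large and $m\ge\log k$, then also $d\le 33\,k\sqrt{\log k}\;m$. In particular,
\eqref{KS} holds.
\end{cor}

Indeed, for the first bound take $t=m$. Since $m\le2^{m-1}$, we have
$(6\sqrt m)^{1/(m-1)}\le6\sqrt2$, and so the constant is at most $12\cdot6\sqrt2<102$. For the
second bound take $t=\lceil\log k\rceil\le m$. As $k\to\infty$ we have $t/\log k\to1$ and
$(6k\sqrt t)^{1/(t-1)}\to e$, and it remains to note that $12e<33$.

As in~\cite{KS}, we form integer combinations of $t$ rows of $A$, count the coordinates in which
pairs of them agree, and use a second moment. The proof in~\cite{KS} takes so many combinations
that coincidences are frequent in every coordinate. To estimate their number it applies
Chebyshev's inequality, then the Cauchy--Schwarz inequality, and then checks that the diagonal
terms can be absorbed. The parameters and the final estimates are worked out separately for the
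two ranges of $m$.

Our idea is to take only about $d/m$ combinations. Then in some coordinate coincidences are so
rare that we can discard them, and none of these steps is needed. We get the right number of
combinations, up to a factor of two, from signed sums of an initial segment of the rows of
$A,2A,4A,\dots$. In the chosen coordinate more than half of these sums are distinct, and we finish
by adding up their squares. This last step is the one used by Erd\H{o}s and Moser~\cite{E} for
sets with distinct subset sums (see also \cite{G,DFX}); we carry it out in full below.

When $A$ has many rows, a different choice of combinations gives a better bound.

\begin{thm}
\label{th2}
Let $A$ be a $k$-admissible $m\times d$ matrix and let $s$ be a positive integer such that
$(m/s)^s\ge20k\sqrt s$. Then $d<20\sqrt s\,km$.
\end{thm}

If $\varepsilon>0$ is fixed, $k$ is large and $m\ge k^{\varepsilon}$, then we can take
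$s=\lfloor1/\varepsilon\rfloor+1$. Hence in this range the factor $\sqrt{\log k}$ in~\eqref{KS}
can be replaced by a constant depending only on $\varepsilon$. Theorem~\ref{th2} is not needed for
the proof of~\eqref{KS}.

\section{Proof of Theorem \ref{th1}}

We may assume that $d\ge2m$. Let $N=2^n\ge2$ be the power of two with $N\le d/m<2N$. Take $t$ rows
$v_1,\dots,v_t$ of $A$ and let $w_1,\dots,w_n$ be the first $n$ terms of the sequence
$$v_1,\dots,v_t,\quad 2v_1,\dots,2v_t,\quad 4v_1,\dots,4v_t,\quad\dots$$
Let $B$ be the $N\times d$ matrix whose rows are the sums $\pm w_1\pm\dots\pm w_n$. In each column
of $B$ all entries have the same parity. A power of two exceeds the sum of the smaller ones, so
different choices of signs give different coefficient vectors for $v_1,\dots,v_t$. Therefore two
rows of $B$ agree in fewer than $m$ places. Otherwise their difference would be a non-trivial
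combination of rows of $A$ with $m$ zeros, and an $m\times m$ minor of $A$ would vanish.

It follows that some column $j$ of $B$ has at most $\frac md\binom N2<N/2$ pairs of equal entries.
Discarding one entry from each such pair, we are left with more than $N/2$ distinct integers of
the same parity. List them so that $|y_0|\le|y_1|\le\cdots$. Two of the numbers $y_0,\dots,y_i$
differ by at least $2i$, so $|y_i|\ge i$. Thus the sum $S$ of the squares of all entries in column
$j$ satisfies
\begin{equation}
\label{low}
S\ge1^2+2^2+\dots+(N/2)^2>N^3/24.
\end{equation}

Now let $b_i$ be the $j$-th coordinate of $w_i$. Each multiplier $2^q$ is used at most $t$ times
in $w_1,\dots,w_n$, and only if $q<n/t$. When we sum over all choices of signs the mixed products
cancel, so
$$S=\sum(\pm b_1\pm\dots\pm b_n)^2=N\sum_{i=1}^n b_i^2
\le Ntk^2\sum_{0\le q<n/t}4^q<\frac43\,tk^2N^{1+2/t}.$$
Together with~\eqref{low} this gives $N^{2-2/t}<32tk^2$. Hence $N<(6k\sqrt t\,)^{t/(t-1)}$, and
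the theorem follows since $d<2mN$. \hfill $\Box$

\section{Proof of Theorem \ref{th2}}

Let $N=2^n$ be the power of two with $10k\sqrt s\le N<20k\sqrt s$. It is enough to show that
$d<mN$, so suppose that $N\le d/m$. Write $n=n_1+\dots+n_r$, where $r\le s$ and the $n_i$ are
integers with $1\le n_i\le\lceil n/s\rceil$. Since $2^{n_i-1}<N^{1/s}<m/s$, we can choose disjoint
sets $R_1,\dots,R_r$ of rows of $A$ with $|R_i|=2^{n_i-1}$. This time let $B$ be the matrix whose
rows are all the sums
$$\pm2u_1\pm\dots\pm2u_r,\qquad u_1\in R_1,\ \dots,\ u_r\in R_r.$$

The matrix $B$ has $\prod_i2|R_i|=N$ rows and all its entries are even. Its rows are combinations
of rows of $A$ with different coefficient vectors, so any two of them agree in fewer than $m$
places. These are the only properties of $B$ used to derive~\eqref{low}. Hence in some column the
sum of squares $S$ exceeds $N^3/24$. On the other hand, for fixed $u_1,\dots,u_r$ the average over
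the signs of the squared entry in this column is at most $4rk^2$, because the mixed products
cancel. Thus $S\le4Nsk^2$ and $N^2<96sk^2$, which contradicts the choice of $N$. \hfill $\Box$

\begin{thebibliography}{9}

\bibitem{DFX} Q. Dubroff, J. Fox and M. W. Xu, A note on the Erd\H{o}s distinct subset sums
problem, \emph{SIAM J. Discrete Math.} 35 (2021), 322--324; arXiv:2006.12988.

\bibitem{E} P. Erd\H{o}s, Problems and results in additive number theory, in: \emph{Colloque sur
la Th\'eorie des Nombres (Bruxelles, 1955)}, 1956, 127--137.

\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing},
Birkh\"auser, 2013.

\bibitem{FNS} L. Fukshansky, D. Needell and B. Sudakov, An algebraic perspective on integer sparse
recovery, \emph{Appl. Math. Comput.} 340 (2019), 31--42; arXiv:1801.01526.

\bibitem{G} R. K. Guy, Sets of integers whose subsets have distinct sums, \emph{Ann. Discrete
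Math.} 12 (1982), 141--154.

\bibitem{K} S. V. Konyagin, On the recovery of an integer vector from linear measurements,
\emph{Mat. Zametki} 104 (2018), 863--871.

\bibitem{KS} S. Konyagin and B. Sudakov, An extremal problem for integer sparse recovery,
\emph{Linear Algebra Appl.} 586 (2020), 1--6; arXiv:1904.08661.

\end{thebibliography}

\end{document}
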